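\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,mathrsfs,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\sF}{\mathscr{F}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\bbAlg}{\text{-}\mathbb{A}\mathrm{lg}}
\newcommand{\Mon}{\mathbb{M}\mathrm{on}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Ins}{\mathrm{Ins}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\lto}{\rightsquigarrow}
\newcommand{\To}{\Rightarrow}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cod}{cod}

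\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title{Detecting and generating the limits for lax morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lack and Shulman proved that a weighted limit lifts to the algebras and weak morphisms of every 2-monad exactly when its weight is rigged. They left open the problem of finding a manageable collection of weights which generates the rigged ones. We strengthen their characterization and solve this problem, for lax, colax, and pseudo morphisms alike. A weight is rigged as soon as limits of that weight exist among monoidal categories. The rigged limits are generated by products, tight equalizers, rigged inserters, rigged equifiers, and two explicit families of countable limits, which we call chained equalizers and chained inserters. We also determine how small a generating class can be: the least possible total size of its members which are not tightly rigged is the dominating number $\fd$. In particular, products and countably many countable weights never suffice.
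\end{abstract}

\section{Introduction}

A structure borne by categories usually comes with several kinds of morphism, and the limits which can be formed depend on the kind we choose. When the structure is given by a 2-monad $T$ on a complete 2-category, all limits exist for the strict morphisms. For the pseudo morphisms, Blackwell, Kelly, and Power~\cite{bkp} constructed products, inserters, and equifiers, and hence all the PIE-limits of~\cite{pr}. For the lax morphisms, Lack~\cite{lack} constructed oplax limits, as well as inserters and equifiers in which a specified morphism is strict.

Lack and Shulman~\cite{ls} unified these results. They assembled the strict and the $w$-morphisms, where $w$ is $p$ (pseudo), $l$ (lax), or $c$ (colax), into one enriched category $T\bbAlg_w$, called an $\sF$-category. Their main theorem says that the forgetful functor from $T\bbAlg_w$ creates $\Phi$-weighted limits, for every 2-monad $T$ on every 2-category, if and only if $\Phi$ is \emph{$w$-rigged}. This means that $\Phi$ is a coalgebra for a certain comonad and satisfies a surjectivity condition.

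That theorem leaves two things undecided. First, it concerns all 2-monads at once, and so does not determine the limits possessed by any particular example. Second, it does not say how rigged limits are built. The PIE-limits come with a list of generators, as do the flexible limits~\cite{bkps}, and the problem of finding a manageable list for rigged limits is raised in~\cite[\S6.5]{ls}, where it is left open even for $w=p$.

Our main result, Theorem~\ref{thm:main}, settles both points. It says that each of the following is equivalent to $\Phi$ being $w$-rigged.
\begin{itemize}
\item The single $\sF$-category of monoidal categories, with strict and $w$-monoidal functors, has $\Phi$-weighted limits. Nothing is assumed about their preservation by the forgetful functor.
\item $\Phi$ satisfies the surjectivity condition, and the counit of the comonad has a tight section at $\Phi$. Thus coassociativity can be dropped from the definition.
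\item $\Phi$-weighted limits can be constructed from products, tight equalizers, $w$-rigged inserters, $w$-rigged equifiers, \emph{chained equalizers}, and, when $w\neq p$, \emph{$w$-chained inserters}.
\end{itemize}

A chained equalizer imposes a sequence of equations between weak morphisms. None of these equations need define a subalgebra by itself. However, the diagram includes a finite chain of identities which shows that the algebra structure respects the $n$th equation wherever the $(n+1)$st holds, and so the whole sequence does define one. A chained inserter is similar, with 2-cells in place of equations. The shape of either limit depends only on the function $g$ which records the length of the $n$th chain.

One might hope to dispense with this parameter, but it reflects a real obstruction. It is enough to let $g$ run through a dominating family of functions, and we show in Theorem~\ref{thm:size} that no choice of generators is more economical. In any generating class, the members which are not tightly rigged in the sense of~\cite[\S6.3]{ls} have total size at least $\fd$, the least cardinality of a dominating family. So there is no finite list of the kind familiar from PIE-limits. Indeed, whether products and $\aleph_1$ countable weights can generate the rigged weights is independent of ZFC.

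Several developments since~\cite{ls} are related to ours. Bourke and Garner~\cite{bg} characterized the PIE, flexible, and semiflexible $\Cat$-weights by the behaviour of their limit functors, and studied when a pie algebra is built from free ones by PIE-colimits. Szyld~\cite{szyld1,szyld2} proved lifting theorems for limits presented conically, treating the different kinds of morphism uniformly. Ko gave a conical description of arbitrary $\sF$-weighted limits~\cite{ko-dotted}, constructed higher analogues of rigged inserters and equifiers for $(\infty,1)$-categories with structure~\cite{ko-infty}, and obtained rigged limits of models of enhanced sketches~\cite{ko-sketch}. To our knowledge, neither a generating class for the rigged weights nor a lower bound on the size of one was previously known.

We borrow three ideas. Constructing a weight by first building its objects and then attaching its morphisms goes back to Power and Robinson~\cite{pr}. Testing surjectivity against chaotic categories comes from Lemma~5.3 and Theorem~5.12 of~\cite{ls}. Finally, chained equalizers were suggested by~\cite[Example~6.8]{ls}, an infinite tower which is rigged but not tightly rigged.

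\section{$\sF$-categorical preliminaries}

This section recalls what we need from~\cite{ls}, in a form suited to calculation with elements. Reversing 2-cells and replacing categories by their opposites interchanges the cases $w=l$ and $w=c$. We therefore state results for all $w$, but assume in descriptions and proofs that $w$ is $l$ or $p$. We often abbreviate ``$w$-rigged'' to ``rigged.''

\subsection{Weights and their elements}

An \textbf{$\sF$-category} is a 2-category, whose morphisms $A\lto B$ are called \textbf{loose}, with a distinguished class of \textbf{tight} morphisms $A\to B$ which contains the identities and is closed under composition. An \textbf{$\sF$-functor} is a 2-functor preserving tightness.

Let $\bbD$ be a small $\sF$-category. A \textbf{weight} $X\colon\bbD\to\bbF$ amounts to a 2-functor from $\bbD$ to $\Cat$ with a set of tight objects in each $Xd$, these sets being stable under the tight morphisms of $\bbD$. We call the objects of $Xd$ the \textbf{elements} of $X$ over $d$, and its morphisms the \textbf{arrows} of $X$ over $d$. The action of a morphism $f$ or a 2-cell $\theta$ of $\bbD$ is written $fx$, $f\alpha$, or $\theta x$. We say that $X$ is \textbf{tightly generated} if every element has the form $fx$ with $x$ tight.

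A \textbf{map} $X\lto Y$ of weights is a 2-natural transformation, and it is tight if it preserves tight elements. Weights, maps, and modifications form the $\sF$-category $[\bbD,\bbF]$. The representable $\bbD(d,-)$ is free on one tight element over $d$.

A $\Phi$-weighted \textbf{cone} over $G\colon\bbD\to\bbK$ with vertex $A$ is a map $\Phi\lto\bbK(A,G-)$. A cone with vertex $L$ is a \textbf{limit} if, for each $A$, composition with it is an isomorphism from $\bbK(A,L)$ to the category of cones with vertex $A$, under which the tight morphisms correspond exactly to the tight cones. Colimits are limits in $\bbK\op$, where only the 1-cells are reversed.

By the \textbf{basic} limits we mean the following examples from~\cite[\S3.5]{ls}.
\begin{itemize}
\item Small products, and equalizers of tight morphisms.
\item \textbf{$w$-rigged inserters} and \textbf{$w$-rigged equifiers}, which insert a 2-cell from $f$ to $f'$ or equate two 2-cells $f\To f'$, where $f,f'\colon A\lto B$. Here $f$ must be tight if $w=l$, and $f'$ must be tight if $w=c$.
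\end{itemize}
In each case the evident projections (to the factors of the product, or to the common domain) are required to be tight and jointly to detect tightness.

\subsection{Presentations}\label{sec:presentations}

The $\sF$-category $[\bbD,\bbF]$ is cocomplete. A colimit $\Psi*S$ is computed on the underlying 2-functors, and its tight elements are the images of tight elements under the coprojections indexed by tight elements of $\Psi$. We may therefore describe weights by generators and relations. Since $\ob\colon\Cat\to\Set$ preserves colimits, adjoining or identifying arrows does not change the elements of a weight.

Each of the following operations on a weight $X$ is a basic colimit of a diagram consisting of $X$ and a coproduct of representables:
\begin{enumerate}
\item[(B1)] freely adjoining a family of tight elements;
\item[(B2)] identifying a family of pairs of tight elements;
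\item[(B3)] freely adjoining a family of arrows between given elements;
\item[(B4)] identifying a family of pairs of parallel arrows.
\end{enumerate}
When $w=l$, the arrows in (B3) and (B4) must have tight domains. We shall also use wide pushouts of tight maps, which are built from coproducts and tight coequalizers.

Let $I$ be a symmetric set of pairs $(u,u')$ of elements of $X$, each pair lying over one object of $\bbD$, or else a symmetric set of pairs of parallel arrows. We write $X/I$ for the weight obtained by identifying these pairs. An \textbf{$I$-move} replaces $fu$ by $fu'$ in the first case, and $\mu\circ fu\circ\nu$ by $\mu\circ fu'\circ\nu$ in the second. Here $(u,u')\in I$, while $f$ is a morphism of $\bbD$ and $\mu,\nu$ are arrows of $X$.

\begin{lem}\label{lem:moves}
Two elements of $X$ in the first case, or two parallel arrows in the second, become equal in $X/I$ if and only if they are joined by a finite sequence of $I$-moves.
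\end{lem}
\begin{proof}
The first case holds because $\ob$ preserves colimits. In the second, being joined by $I$-moves is a congruence on each category $Xd$, and is respected by the morphisms of $\bbD$. The quotient categories therefore form a weight, which has the universal property of $X/I$.
\end{proof}

\subsection{Weak maps and their classifiers}\label{sec:classifiers}

When $w=l$, a \textbf{weak map} $m$ from $X$ to $Y$ is an oplax natural transformation, with comparison arrows $m(fx)\to f\,m(x)$, which is strictly natural for tight $f$. When $w=p$ we require the comparison arrows to be invertible. There is a universal weak map $p$ from $X$ to a weight $QX$: composition with $p$ identifies maps $QX\lto Y$, and their modifications, with weak maps from $X$ to $Y$, and theirs. The tight elements of $QX$ are the $px$ with $x$ tight.

This $Q$ is the comonad denoted $\mathcal{Q}_{\bar w}$ in~\cite[\S4.2]{ls}. Its action on a map $m$, its counit $q$, and its comultiplication $\Delta$ are determined by
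\[ Qm.p=p.m,\qquad q.p=1,\qquad \Delta.p=p.p. \]
We write $\kappa_{f,x}\colon p(fx)\to f\,px$ for the comparison arrows of $p$.

Let $X^\sharp$ be the weight with the same underlying 2-functor as $QX$, whose tight elements are the $px$ for \emph{all} elements $x$ of $X$. For $w=l$, the definition of an oplax transformation gives a presentation of $X^\sharp$. We start with tight elements $px$, subject to $p(tx)=t\,px$ for tight $t$. We then adjoin arrows $p\alpha\colon px\to px'$ for $\alpha\colon x\to x'$, and the arrows $\kappa_{f,x}$. Finally we impose the functoriality of $p$ and the equations
\begin{align*}
\kappa_{t,x}&=1\quad(t\text{ tight}), &
\kappa_{f'f,x}&=f'\kappa_{f,x}\circ\kappa_{f',fx},\\
f\,p\alpha\circ\kappa_{f,x}&=\kappa_{f,x'}\circ p(f\alpha), &
\theta\,px\circ\kappa_{f,x}&=\kappa_{f',x}\circ p(\theta x)\quad(\theta\colon f\To f').
\end{align*}
All the arrows adjoined or identified have tight domains, which proves the following.

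\begin{lem}\label{lem:sharp}
For $w=l$ and any $X$, the weight $X^\sharp$ is built from representables by basic colimits.\qed
\end{lem}

We need two further facts about $Q$.
\begin{enumerate}
\item[(Q1)] The elements of $QX$ are the $f\,px$. We have $f\,px=f'\,px'$ just when $(f,x)\sim(f',x')$, where $\sim$ is the equivalence relation generated by $(ft,x)\sim(f,tx)$ for tight $t$. This description does not depend on $w$.
\item[(Q2)] There is a modification of weak maps $\beta\colon pq\To1$ with $\beta p=1$ and $q\beta=1$, which is invertible if $w=p$. Consequently $q$ induces a bijection from the arrows $px\to u$ to the arrows $x\to qu$, and is pointwise fully faithful if $w=p$.
\end{enumerate}
The first is read off from the presentation, to which for $w=p$ one only adds inverses for the $\kappa_{f,x}$. The second is the adjunction in the proof of~\cite[Lemma~2.5]{ls}; explicitly, the component of $\beta$ at $f\,px$ is $\kappa_{f,x}$.

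\subsection{Rigged weights and saturation}

A weight $\Phi$ is \textbf{$w$-rigged} if it is tightly generated and has a $Q$-coalgebra structure $s\colon\Phi\to Q\Phi$~\cite[Definition~5.2]{ls}. Any tight section of $q$ sends a tight element $x$ to $px$, and so
\begin{equation}\label{eq:s}
s(fx)=f\,px\qquad\text{for all tight }x.
\end{equation}
Thus $fx=f'x'$, with $x$ and $x'$ tight, implies $(f,x)\sim(f',x')$. A rigged weight is \textbf{tightly rigged} if this equivalence can always be witnessed by a zigzag of pairs whose second entries are all tight. The basic weights are $w$-rigged and tightly rigged~\cite[\S\S3.5, 6.3]{ls}.

The \textbf{saturation} of a class $\cX$ of weights consists of those $\Phi$ such that every $\sF$-category with $\cX$-limits has $\Phi$-limits, and every $\sF$-functor between such which preserves $\cX$-limits preserves $\Phi$-limits. We say that $\cX$ \textbf{generates} its saturation. We shall use the following published results.
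\begin{enumerate}
\item[(R1)] $\Phi$ is $w$-rigged if and only if $T\bbAlg_w\to\bbK$ creates $\Phi$-weighted limits for every $\sF$-monad $T$ on every $\sF$-category $\bbK$~\cite[Theorem~5.13]{ls}.
\item[(R2)] Any tight map $m$ between $w$-rigged weights satisfies $Qm.s=s.m$~\cite[Lemma~5.5]{ls}.
\item[(R3)] $\Phi\colon\bbD\to\bbF$ lies in the saturation of $\cX$ if and only if it lies in the closure of the representables under $\cX$-colimits in $[\bbD,\bbF]$~\cite{ak}.
\item[(R4)] The class of $w$-rigged weights is its own saturation~\cite[Theorem~6.13]{ls}. By (R3), it contains the representables and is closed under $w$-rigged colimits.
\end{enumerate}

\section{Monoidal categories detect rigged weights}

Let $\Mon_w$ be the $\sF$-category of small monoidal categories, with strict monoidal functors as tight morphisms, $w$-monoidal functors as loose ones, and monoidal transformations as 2-cells. It is $T\bbAlg_w$ for a 2-monad $T$ on $\Cat$, so by (R1) it has all $w$-rigged limits. In this section we prove that there is no other weight for which it has all limits. We first simplify the definition of rigged weight.

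\subsection{Coassociativity is automatic}

\begin{lem}\label{lem:identity}
Let $\Phi$ be tightly generated, and let $\xi\colon m\To m'$ be a modification between maps $\Phi\lto Y$. If the components of $\xi$ at tight elements are identities, then $m=m'$ and $\xi=1$.
\end{lem}
\begin{proof}
This is the easy half of~\cite[Lemma~5.3]{ls}: we have $\xi_{fx}=f\xi_x$, so all components of $\xi$ are identities.
\end{proof}

\begin{prop}\label{prop:section}
A tightly generated weight $\Phi$ is $w$-rigged if and only if there is a map $s\colon\Phi\lto Q\Phi$ with $qs=1$ and $sx=px$ for all tight $x$. For $w=l$, there is then a modification $\eta\colon1\To sq$ with $q\eta=1$ and $\eta s=1$.
\end{prop}
\begin{proof}
A coalgebra structure is such a map. Conversely, such an $s$ is tight, and we must show that $\Delta.s=Qs.s$. By (Q2) we have a modification
\[ \tau=\beta s\colon p=pqs\To s \]
of weak maps, with $q\tau=1$. For tight $x$ we have $\tau_x=\beta_{px}=1$.

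Now $p\tau$ is a modification from $p.p=\Delta.p$ to $p.s=Qs.p$. By the universal property of $Q\Phi$ there is a modification $\xi\colon\Delta\To Qs$ with $\xi p=p\tau$. The component of $\xi s\colon\Delta.s\To Qs.s$ at a tight $x$ is $\xi_{px}=p(\tau_x)=1$. Hence $\Delta.s=Qs.s$ by Lemma~\ref{lem:identity}.

Similarly, there is a unique $\eta\colon1\To sq$ with $\eta p=\tau$. Since $q\eta p=1$ we have $q\eta=1$. Since $\eta_{sx}=\tau_x=1$ for tight $x$, Lemma~\ref{lem:identity} gives $\eta s=1$.
\end{proof}

For $w=p$ this yields a criterion which mentions only elements, analogous to that of~\cite{pr} for PIE-weights.

\begin{cor}
A weight is $p$-rigged if and only if it is tightly generated and $(f,x)\sim(f',x')$ whenever $x,x'$ are tight and $fx=f'x'$.
\end{cor}
\begin{proof}
We have seen necessity. Conversely, the condition says that~\eqref{eq:s} defines $s$ on elements. As $q$ is pointwise fully faithful, this extends uniquely to a 2-natural section of $q$.
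\end{proof}

\subsection{Two test diagrams}

Recall that a category is \textbf{chaotic} if it has exactly one morphism from any object to any other.

\begin{prop}\label{prop:test1}
If $\Mon_w$ has $\Phi$-weighted limits, then $\Phi$ is tightly generated.
\end{prop}
\begin{proof}
Let $H$ be the $\Set$-valued functor obtained by gluing two copies of $\ob\Phi$ along the subfunctor of elements $fx$ with $x$ tight. We must show that the two inclusions $e,e'\colon\ob\Phi\to H$ are equal.

Let $Gd$ be the chaotic category on the free commutative monoid on $Hd$, written additively. It is a strict monoidal category, and we obtain an $\sF$-functor $G\colon\bbD\to\Mon_w$. Let $L$ be its $\Phi$-weighted limit.

Regard $(\bbN,+)$ as a discrete monoidal category. Since each $Gd$ is chaotic, a cone over $G$ with vertex $\bbN$ is just a sequence of natural transformations $e_n\colon\ob\Phi\to\ob G$, and any two such cones are isomorphic. The cone is tight just when $e_n(x)=n\cdot e_1(x)$ for all $n$ and all tight $x$. Thus
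\[ (0,\,e,\,2e,\,3e,\,4e,\dots)\qquad\text{and}\qquad(0,\,e,\,2e',\,3e,\,4e,\dots) \]
are isomorphic tight cones. They induce isomorphic strict monoidal functors $k,k'\colon\bbN\to L$.

Define a functor $k''$ by $k''(1)=k'(1)$ and $k''(n)=k(n)$ for $n\neq1$. It is naturally isomorphic to $k$, and so becomes strong monoidal by transport of structure. It induces the same cone as $k$, so $k''=k$, and hence $k'(1)=k(1)$. By strictness,
\[ k(2)=k(1)\otimes k(1)=k'(2). \]
Therefore $2e=2e'$, and so $e=e'$.
\end{proof}

\begin{thm}\label{thm:monoidal}
If $\Mon_w$ has $\Phi$-weighted limits, then $\Phi$ is $w$-rigged.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:test1}, $\Phi$ is tightly generated. We construct a diagram whose tensor product encodes $p$, and extract a section of $q$ from its limit.

For $w=l$, let $Cd$ be the category containing $Q\Phi d$ and $\Phi d$ as complementary full subcategories, with
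\[ Cd(u,y)=\Phi d(qu,y),\qquad Cd(y,u)=\emptyset\qquad(u\in Q\Phi d,\ y\in\Phi d). \]
For $w=p$ put instead $Cd(y,u)=\Phi d(y,qu)$; composition is then defined because $q$ is fully faithful. In both cases $C$ is a 2-functor. Let $\nu_y\colon py\to y$ be the morphism of $Cd$ given by $1_y$. It is natural in $y$, it is invertible if $w=p$, and
\begin{equation}\label{eq:nu}
\nu_{fy}=f\nu_y\circ\kappa_{f,y}.
\end{equation}

Let $N=\{1,a,b,ab,0\}$ be the commutative monoid in which $0$ is absorbing and $a^2=b^2=0$. Define an $N$-graded category
\[ Gd=\{1\}+\Phi d+\{b\}+Cd+\{0\}, \]
whose summands have degrees $1,a,b,ab,0$ respectively. Give it the graded tensor product for which $1$ is a strict unit and
\[ y\otimes b=b\otimes y=py\in Cd \]
for objects, and likewise morphisms, of degree $a$. Every other product of two factors of degree different from $1$ has degree $0$, as does every product of three such factors. So $Gd$ is a strict monoidal category.

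Morphisms and 2-cells of $\bbD$ act on each summand separately. We make $Gf$ a $w$-monoidal functor by taking its constraints at $(y,b)$ and $(b,y)$, for $y$ of degree $a$, to be $\kappa_{f,y}$. All its other constraints are identities. The unit axioms are immediate, and each instance of the associativity axiom either involves the unit or takes place in $\{0\}$. The axioms for the weak map $p$ now say that $G$ is an $\sF$-functor $\bbD\to\Mon_w$. Let $L$ be its limit, with projections $\pi_y\colon L\lto Gd$ for $y\in\Phi d$.

For $y\in\Phi d$, define a degree-preserving functor $N\to Gd$ by sending $a$ to $y\in\Phi d$ and $ab$ to $y\in Cd$. It is $w$-monoidal, with constraint $\nu_y$ at $(a,b)$ and $(b,a)$ and identities elsewhere. By~\eqref{eq:nu} and the naturality of $\nu$, these functors form a cone, which induces a loose morphism $k\colon N\lto L$. Put
\[ sy=\pi_y(ka\otimes kb). \]
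This defines a 2-natural transformation from $\Phi$ to the underlying $\Cat$-valued 2-functor of $G$. Since $\pi_y(ka)\otimes\pi_y(kb)=y\otimes b=py$, the constraint of $\pi_y$ is a morphism $\mu_y\colon py\to sy$. It is natural in $y$, and $\pi_{fy}=Gf.\pi_y$ gives $\mu_{fy}=f\mu_y\circ\kappa_{f,y}$.

If $x$ is tight, then $\pi_x$ is strict, so $sx=px$ and $\mu_x=1$. As $\Phi$ is tightly generated, it follows that $s$ takes its values in the full subcategories $Q\Phi d\subset Gd$. Thus $s$ is a map $\Phi\lto Q\Phi$. Since $q\kappa_{f,y}=1$, the arrows $q\mu_y$ form a modification $1\To qs$, and Lemma~\ref{lem:identity} shows that $qs=1$. Now apply Proposition~\ref{prop:section}.
\end{proof}

\begin{rmk}
The test diagrams and vertices above are strictly associative and commutative, and the functors used respect the symmetries. The same proofs therefore apply to strict monoidal categories and to symmetric monoidal categories.
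\end{rmk}

\section{Chained limits generate rigged limits}

We now introduce the two new kinds of limit, show that they are rigged, and use them to construct every rigged weight. A \textbf{length function} is a function $g$ from $\bbN$ to the positive integers.

\subsection{Chained equalizers}

Both kinds of diagram contain objects $P$, $Z$, and $R_n$ for $n\in\bbN$, and morphisms
\begin{equation}\label{eq:data}
\begin{gathered}
t\colon Z\to P,\qquad v\colon P\lto Z,\qquad a_n\colon Z\to R_n,\qquad b_n\colon Z\lto R_n,\\
h_{n,i}\colon R_{n+1}\lto R_n\qquad(1\le i\le g(n)),
\end{gathered}
\end{equation}
where $t$ and the $a_n$ are tight and $tv=1$.

\begin{defn}\label{def:eq}
Suppose given data~\eqref{eq:data} in which the $b_n$ are also tight, and
\begin{equation}\label{eq:chain}
\begin{aligned}
a_nvt&=h_{n,1}a_{n+1},\\
h_{n,i}b_{n+1}&=h_{n,i+1}a_{n+1}\qquad(1\le i<g(n)),\\
h_{n,g(n)}b_{n+1}&=b_nvt.
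\end{aligned}
\end{equation}
Their \textbf{chained equalizer} (of length $g$) is a morphism $x\colon L\to P$ which is a joint 2-categorical equalizer of the pairs $a_nv,b_nv\colon P\lto R_n$, and which is tight and detects tightness.
\end{defn}

This is a weighted limit. Its shape is the $\sF$-category presented by the data and equations above. Its weight $\Eq_g$ is generated by a tight element $x$ over $P$, subject to $a_nvx=b_nvx$ for all $n$.

\begin{prop}\label{prop:eq}
The weight $\Eq_g$ is $w$-rigged for every $w$.
\end{prop}
\begin{proof}
It is tightly generated. In $Q\Eq_g$ put $z=p(vx)$. Since $t$, $a_n$, and $b_n$ are tight, we have $tz=px$ and
\[ a_nz=p(a_nvx)=p(b_nvx)=b_nz \]
for all $n$. Using this at $n+1$, alternately with~\eqref{eq:chain}, we obtain
\[ a_nvtz=h_{n,1}a_{n+1}z=h_{n,1}b_{n+1}z=\dots=h_{n,g(n)}b_{n+1}z=b_nvtz. \]
That is, $a_nv\,px=b_nv\,px$. So $x\mapsto px$ defines a tight section of $q$, and Proposition~\ref{prop:section} applies.
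\end{proof}

\subsection{Chained inserters}

Now suppose given data~\eqref{eq:data}, with the $b_n$ merely loose. Suppose also given a 2-cell $\eta\colon1_Z\To vt$ with $t\eta=1$ and $\eta v=1$, and, in place of~\eqref{eq:chain}, arbitrary 2-cells
\begin{align*}
\theta_{n,0}&\colon a_nvt\To h_{n,1}a_{n+1},\\
\theta_{n,i}&\colon h_{n,i}b_{n+1}\To h_{n,i+1}a_{n+1}\qquad(1\le i<g(n)),\\
\theta_{n,g(n)}&\colon h_{n,g(n)}b_{n+1}\To b_nvt.
\end{align*}
For a morphism $z$ into $Z$ and a family $\delta$ of 2-cells $\delta_n\colon a_nz\To b_nz$, define $\delta^+_n\colon a_nvtz\To b_nvtz$ by
\begin{equation}\label{eq:plus}
\delta^+_n=\theta_{n,g(n)}z\circ h_{n,g(n)}\delta_{n+1}\circ\dots\circ\theta_{n,1}z\circ h_{n,1}\delta_{n+1}\circ\theta_{n,0}z.
\end{equation}
If $z=vx$, then $vtz=z$, and so $\delta_n^+$ is parallel to $\delta_n$.

\begin{defn}\label{def:ins}
The \textbf{$l$-chained inserter} (of length $g$) of these data is a morphism $x\colon L\to P$ with 2-cells $\gamma_n\colon a_nvx\To b_nvx$ satisfying $\gamma^+=\gamma$, which is 2-categorically universal among such, and for which $x$ is tight and detects tightness. Reversing all 2-cells defines \textbf{$c$-chained inserters}.
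\end{defn}

Again the shape is presented by the data. The weight $\Ins_g$ is generated by a tight element $x$ over $P$ and arrows $\gamma_n\colon a_nvx\to b_nvx$, subject to $\gamma^+=\gamma$.

\begin{prop}\label{prop:ins}
The weight $\Ins_g$ is $l$-rigged.
\end{prop}
\begin{proof}
It is tightly generated, having the same elements as a representable. For any weight $Y$ of the same shape, consider the category of pairs $(z,\delta)$, where $z\in YZ$ and $\delta_n\colon a_nz\to b_nz$ for all $n$. A morphism $(z,\delta)\to(z',\delta')$ is an arrow $\zeta\colon z\to z'$ with $b_n\zeta\circ\delta_n=\delta'_n\circ a_n\zeta$. By the naturality of the $\theta_{n,i}$, the formulas
\[ F(z,\delta)=(vtz,\delta^+),\qquad F\zeta=vt\zeta \]
define an endofunctor of this category, and maps of weights commute with $F$. A map $\Ins_g\lto Y$ amounts to an element $y\in YP$ and a pair $(vy,\delta)$ fixed by $F$.

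Take $Y=Q\Ins_g$ and $z=p(vx)$, so that $tz=px$ and $a_nz=p(a_nvx)$. Put
\[ \delta_n=\kappa_{b_n,vx}\circ p\gamma_n\colon a_nz\to b_nz. \]
Then $q$ sends $(z,\delta)$ to $(vx,\gamma)$, and hence also sends $F(z,\delta)$ to $(vx,\gamma)$. We claim that $\eta z$ is a morphism $(z,\delta)\to F(z,\delta)$; that is,
\[ b_n\eta z\circ\delta_n=\delta_n^+\circ a_n\eta z. \]
Since $q(\eta z)=\eta vx=1$, both sides are sent by $q$ to $\gamma_n$. Their common domain is $p(a_nvx)$, so they are equal by (Q2).

Applying $F$ gives a morphism $F(z,\delta)\to F^2(z,\delta)$ whose underlying arrow is $vt\eta z=1$. Therefore $F(z,\delta)=(v\,px,\delta^+)$ is fixed by $F$. The corresponding map $s\colon\Ins_g\lto Q\Ins_g$ has $sx=px$, so it is tight, and $qs$ fixes $x$ and the $\gamma_n$, so $qs=1$. Now apply Proposition~\ref{prop:section}.
\end{proof}

\subsection{Imposing loose equations}

A set $\cG$ of length functions is \textbf{dominating} if for each $\psi\colon\bbN\to\bbN$ there is a $g\in\cG$ with $\psi(n)\le g(n)$ for all $n$. Fix such a set; for instance, that of all length functions. Let $\cX_w(\cG)$ consist of
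\begin{itemize}
\item the basic weights,
\item the weights for chained equalizers with length in $\cG$, and
\item if $w\neq p$, the weights for $w$-chained inserters with length in $\cG$.
\end{itemize}
Fix also a small $\sF$-category $\bbD$, and let $\cC$ be the closure of the representables in $[\bbD,\bbF]$ under $\cX_w(\cG)$-colimits. Every member of $\cC$ is rigged, by (R4) and Propositions~\ref{prop:eq} and~\ref{prop:ins}.

The next lemma lets us make certain identifications which (B2) and (B4) do not permit.

\begin{lem}\label{lem:equations}
Let $X,Z\in\cC$, let $\sigma\colon X\to Z$ be tight, and let $\rho\colon Z\lto X$ satisfy $\rho\sigma=1$. Let $I$ be a symmetric set either of pairs of tight elements of $Z$, or of pairs of parallel arrows between tight elements of $Z$. Suppose that $\sigma\rho u$ and $\sigma\rho u'$ become equal in $Z/I$ for every $(u,u')\in I$. Then $X/\rho I\in\cC$, where $\rho I=\{(\rho u,\rho u'):(u,u')\in I\}$.
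\end{lem}
\begin{proof}
For each $j=(u_j,u'_j)\in I$, use Lemma~\ref{lem:moves} to choose a sequence of $I$-moves from $\sigma\rho u_j$ to $\sigma\rho u'_j$. Fix $j_0\in I$. Put $K_0=\{j_0\}$, and let $K_{n+1}$ be the set of pairs used in the sequences chosen for the members of $K_n$. Each $K_n$ is finite. So there is a $g\in\cG$ such that, for every $n$, the sequence for each $j\in K_n$ has at most $g(n)$ moves.

Let $R_n$ be obtained from $Z$ by freely adjoining a generator $r_j$ for each $j\in K_n$. In the first case $r_j$ is a tight element over the same object as $u_j$, and in the second it is an arrow parallel to $u_j$. Then $R_n\in\cC$ by (B1) or (B3). Define tight maps $a_n,b_n\colon R_n\to Z$ to be the identity on $Z$, with $a_nr_j=u_j$ and $b_nr_j=u'_j$.

For $1\le i\le g(n)$, define $h_{n,i}\colon R_n\lto R_{n+1}$ as follows. On $Z$ it is $\sigma\rho$, followed by the canonical map $Z\to R_{n+1}$. If the $i$th move for $j$ replaces $fu_k$ by $fu'_k$, put $h_{n,i}r_j=fr_k$. If it replaces $\mu\circ fu_k\circ\nu$ by $\mu\circ fu'_k\circ\nu$, put $h_{n,i}r_j=\mu\circ fr_k\circ\nu$; this has the required domain and codomain, as it is parallel to $\sigma\rho u_j$. If there are fewer than $i$ moves, put $h_{n,i}r_j=\sigma\rho u'_j$.

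Thus $a_{n+1}h_{n,i}r_j$ and $b_{n+1}h_{n,i}r_j$ are the terms before and after the $i$th move, or are both $\sigma\rho u'_j$ once the sequence has ended. It follows that
\[ \sigma\rho a_n=a_{n+1}h_{n,1},\qquad b_{n+1}h_{n,i}=a_{n+1}h_{n,i+1},\qquad b_{n+1}h_{n,g(n)}=\sigma\rho b_n, \]
since on $Z$ all these maps are $\sigma\rho$. These are the equations~\eqref{eq:chain} in $[\bbD,\bbF]\op$, with $P=X$, $t=\sigma$, and $v=\rho$.

The $\Eq_g$-weighted colimit is a tight map $X\to X_{j_0}$, with $X_{j_0}\in\cC$, which universally identifies $\rho u_j$ with $\rho u'_j$ for all $j\in\bigcup_nK_n$. The wide pushout of these maps, as $j_0$ runs through $I$, is $X/\rho I$.
\end{proof}

\subsection{Construction of rigged weights}

\begin{thm}\label{thm:generation}
Every $w$-rigged weight $\Phi\colon\bbD\to\bbF$ lies in $\cC$.
\end{thm}
\begin{proof}
Call a tight map $\varepsilon\colon X\to\Phi$ an \emph{approximation} if $X\in\cC$ and $\varepsilon$ is bijective both on elements and on tight elements. We construct an approximation, then make it full, and finally make it faithful.

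\medskip\noindent\textbf{Step 1: elements.}
Let $Z$ be free on tight elements $\gen{z}$, one for each element $z$ of $\Phi$. Let $X$ be free on the $\gen{x}$ with $x$ tight, and let $\sigma\colon X\to Z$ be the inclusion. For each $z$ choose an expression $z=fx$ with $x$ tight, taking $f=1$ if $z$ is tight, and put $\rho\gen{z}=f\gen{x}$. Then $\rho\sigma=1$. Let $\varepsilon\colon X\to\Phi$ send $\gen{x}$ to $x$, so that $\varepsilon\rho\gen{z}=z$.

Let $I$ consist of the pairs $(\gen{tz},t\gen{z})$ with $t$ tight, and their reverses. By (Q1), the assignment $f\gen{z}\mapsto f\,pz$ identifies the elements of $Z/I$ with those of $Q\Phi$. By~\eqref{eq:s}, it sends $\sigma m$ to $s\varepsilon m$ for each element $m$ of $X$. Hence
\begin{equation}\label{eq:key}
\varepsilon m=\varepsilon m'\quad\Longrightarrow\quad\sigma m=\sigma m'\text{ in }Z/I.
\end{equation}
For $(u,u')\in I$ we have $\varepsilon\rho u=\varepsilon\rho u'$. So~\eqref{eq:key} supplies the hypothesis of Lemma~\ref{lem:equations}, and $X/\rho I\in\cC$.

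The map $X/\rho I\to\Phi$ induced by $\varepsilon$ is surjective on tight elements, and hence on elements. It is also injective on elements: if $\varepsilon m=\varepsilon m'$, then applying $\rho$ to~\eqref{eq:key} gives $m=m'$ in $X/\rho I$. So it is an approximation.

If $w=p$, we can now finish at once. Use (B3) to adjoin one arrow for each arrow of $\Phi$, and then (B4) to identify all parallel arrows with the same image in $\Phi$. The result is isomorphic to $\Phi$. For $w=l$ these operations are restricted to tight domains, and two more steps are needed. From now on $w=l$.

\medskip\noindent\textbf{Step 2: arrows.}
Let $\varepsilon\colon X\to\Phi$ be an approximation, and put $Z=X^\sharp$, which lies in $\cC$ by Lemma~\ref{lem:sharp}. Since $X$ is rigged, its coalgebra structure is a tight map $\sigma\colon X\to Z$. The counit is a loose map $\rho\colon Z\lto X$ with $\rho\sigma=1$. Proposition~\ref{prop:section} gives $\eta\colon1\To\sigma\rho$ with $\rho\eta=1$ and $\eta\sigma=1$.

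By (Q1), the map $Q\varepsilon$ identifies the elements of $Z$ with those of $Q\Phi$. By~\eqref{eq:s}, the maps $\sigma\rho$ and $sq$ then agree on elements, where $s$ and $q$ are the structure maps for $\Phi$.

Call an arrow of $Q\Phi$ \emph{anchored} if its domain has the form $pz$. By the presentation in \S\ref{sec:classifiers}, every arrow of $Q\Phi$ is a composite of arrows $\theta u$, with $\theta$ a 2-cell of $\bbD$, and arrows $f\delta$ with $\delta$ anchored. Those of the first kind, and all identities, are images of arrows of $Z$. In particular, for each anchored $\delta$ we can choose an expression
\begin{equation}\label{eq:word}
sq\delta=Q\varepsilon(\omega_k)\circ f_k\delta_k\circ\dots\circ Q\varepsilon(\omega_1)\circ f_1\delta_1\circ Q\varepsilon(\omega_0),
\end{equation}
with the $\delta_i$ anchored and the $\omega_i$ arrows of $Z$. The identity of any element $f\,pz$ is $f(1_{pz})$, and $1_{pz}$ is anchored. We may therefore arrange that $k\ge1$ and $\delta_k$ is an identity. By repeating this factor, with identities of $Z$ in between, we can then increase $k$ at will without using any new anchored arrows.

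Fix an arrow $\alpha$ of $\Phi$. Put $K_0=\{p\alpha\}$, and let $K_{n+1}$ be the finite set of the $\delta_i$ occurring in~\eqref{eq:word} for $\delta\in K_n$. Choose $g\in\cG$ such that $g(n)$ bounds the lengths $k$ for $\delta\in K_n$. At stage $n$, lengthen these expressions so that $k=g(n)$.

Let $R_n$ be free on tight elements $r_\delta$ for $\delta\in K_n$, with $r_\delta$ lying over the same object as $\delta$. Define maps $a_n,b_n$ from $R_n$ to $Z$, maps $h_{n,i}\colon R_n\lto R_{n+1}$, and modifications $\theta_{n,i}$ by
\[ a_nr_\delta=\dom\delta,\qquad b_nr_\delta=\cod\delta,\qquad h_{n,i}r_\delta=f_ir_{\delta_i},\qquad(\theta_{n,i})_{r_\delta}=\omega_i. \]
The map $a_n$ is tight because each $\delta$ is anchored. Reading off domains and codomains in~\eqref{eq:word}, we have
\begin{gather*}
\theta_{n,0}\colon\sigma\rho a_n\To a_{n+1}h_{n,1},\qquad
\theta_{n,g(n)}\colon b_{n+1}h_{n,g(n)}\To\sigma\rho b_n,\\
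\theta_{n,i}\colon b_{n+1}h_{n,i}\To a_{n+1}h_{n,i+1}\qquad(1\le i<g(n)).
\end{gather*}
Together with $t=\sigma$, $v=\rho$, and $\eta$, these are the data for an $l$-chained inserter in $[\bbD,\bbF]\op$.

The colimit $X_\alpha\in\cC$ is obtained from $X$ by adjoining arrows
\[ \gamma_{n,\delta}\colon\rho(\dom\delta)\to\rho(\cod\delta)\qquad(n\in\bbN,\ \delta\in K_n), \]
subject to
\[ \gamma_{n,\delta}=\rho\omega_k\circ f_k\gamma_{n+1,\delta_k}\circ\dots\circ\rho\omega_1\circ f_1\gamma_{n+1,\delta_1}\circ\rho\omega_0. \]
It has the same elements and tight elements as $X$. Applying $q$ to~\eqref{eq:word} shows that $\varepsilon$ extends to $X_\alpha$ by $\gamma_{n,\delta}\mapsto q\delta$. This extension sends $\gamma_{0,p\alpha}$ to $\alpha$. The wide pushout of the maps $X\to X_\alpha$ therefore gives an approximation which is pointwise full.

\medskip\noindent\textbf{Step 3: equations between arrows.}
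Now let $\varepsilon\colon X\to\Phi$ be a pointwise full approximation, and define $Z=X^\sharp$, $\sigma$, and $\rho$ from this $X$ as in Step~2. Let $I$ consist of the pairs $(p\alpha,p\alpha')$, where $\alpha,\alpha'$ are parallel arrows of $X$ with $\varepsilon\alpha=\varepsilon\alpha'$. These are parallel arrows between tight elements of $Z$, and $X/\rho I\cong\Phi$.

A weak map out of $\Phi$ is the same as a weak map out of $X$ which identifies all such $\alpha$ and $\alpha'$. Thus $Q\varepsilon$ induces an isomorphism $Z/I\cong\Phi^\sharp$. For $(p\alpha,p\alpha')\in I$, (R2) gives
\[ Q\varepsilon(\sigma\rho\,p\alpha)=Q\varepsilon(\sigma\alpha)=s\varepsilon\alpha=s\varepsilon\alpha'=Q\varepsilon(\sigma\rho\,p\alpha'). \]
So Lemma~\ref{lem:equations} applies, and $\Phi\in\cC$.
\end{proof}

We can now state the improved characterization in full. The equivalence of its first two conditions is the theorem of Lack and Shulman.

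\begin{thm}\label{thm:main}
Let $w$ be $p$, $l$, or $c$, and let $\cG$ be a dominating set of length functions. The following conditions on a weight $\Phi$ are equivalent.
\begin{enumerate}
\item $\Phi$ is $w$-rigged.
\item $T\bbAlg_w\to\bbK$ creates $\Phi$-weighted limits for every $\sF$-monad $T$ on every $\sF$-category $\bbK$.
\item The $\sF$-category $\Mon_w$ has $\Phi$-weighted limits.
\item $\Phi$ is tightly generated, and $q\colon Q\Phi\to\Phi$ has a tight section.
\item $\Phi$ lies in the saturation of $\cX_w(\cG)$.
\end{enumerate}
\end{thm}
\begin{proof}
We have (1)$\Leftrightarrow$(2) by (R1), and (2)$\Rightarrow$(3) because $\Cat$ is complete. Theorem~\ref{thm:monoidal} gives (3)$\Rightarrow$(1), and Proposition~\ref{prop:section} gives (1)$\Leftrightarrow$(4). Theorem~\ref{thm:generation} and (R3) give (1)$\Rightarrow$(5). Finally, (5)$\Rightarrow$(1) follows from Propositions~\ref{prop:eq} and~\ref{prop:ins} and (R4).
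\end{proof}

\section{On the size of generating classes}

It remains to ask whether a much smaller class would do. We attach a set of functions $\bbN\to\bbN$ to each rigged weight, and construct test weights which cannot be generated unless these functions grow fast enough. Throughout, $w$ is fixed but arbitrary.

\subsection{Growth functions}\label{sec:growth}

Let $\Psi\colon\bbC\to\bbF$ be rigged. A \textbf{relation} of $\Psi$ is a quadruple $r=(k,\xi,k',\xi')$ in which $\xi,\xi'$ are tight elements and $k\xi=k'\xi'$. By~\eqref{eq:s} and (Q1), there is then a zigzag
\[ (k,\xi)=(k_0,\zeta_0),\ (k_1,\zeta_1),\ \dots,\ (k_\ell,\zeta_\ell)=(k',\xi') \]
in which any two consecutive indices can be labelled $j,j'$, in one order or the other, so that
\begin{equation}\label{eq:step}
\zeta_{j'}=\tau\zeta_j\quad\text{and}\quad k_j=k_{j'}\tau\qquad\text{for a tight morphism }\tau.
\end{equation}
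Write $\zeta_j=m_j\xi_j$ with $\xi_j$ tight, taking $m_0$ and $m_\ell$ to be identities. Each step~\eqref{eq:step} then gives a new relation $(\tau m_j,\xi_j,m_{j'},\xi_{j'})$.

Fix all these choices, for every $r$. Write $\ell(r)$ for the length $\ell$, and call the $\ell(r)$ new relations the \textbf{children} of $r$. Let $L(r)$ be the sum of the numbers $\ell(r')$ over the children $r'$ of $r$, counted with multiplicity.

A relation has finitely many descendants in each generation, the zeroth generation being $r$ itself. Its \textbf{growth function} is
\[ \Gamma_r(n)=\max\{L(r'):r'\text{ is a descendant of }r\text{ in generation }n\}, \]
where the maximum of the empty set is $0$.

\subsection{The test weights}

Let $\psi$ be a nondecreasing length function, and put $V_n=\{0,1,\dots,\psi(n)\}$. We define a locally discrete $\sF$-category $\bbD_\psi$ with distinct objects $P$, $Z$, and $R_n$ for $n\in\bbN$. Its morphisms are certain functions between the sets
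\[ P=\{0\},\qquad Z=\{0,1\},\qquad R_n=V_n+\{\mathsf a,\mathsf b\}, \]
namely the identities and the following:
\begin{itemize}
\item the unique function $t\colon Z\to P$, the inclusion $v\colon P\to Z$, and $vt$;
\item the constant functions from $P$ or $Z$ to $R_n$ with value in $V_n$;
\item the functions $a_n,b_n\colon Z\to R_n$ with $a_n(0)=0$, $a_n(1)=\mathsf a$, $b_n(0)=\psi(n)$, and $b_n(1)=\mathsf b$;
\item for $m>n$, the functions $h\colon R_m\to R_n$ whose image is contained in a set $\{i-1,i\}\subseteq V_n$, and which satisfy $h(\mathsf a)=h(0)$ and $h(\mathsf b)=h(\psi(m))$.
\end{itemize}
These are closed under composition; note that $ha_m$ and $hb_m$ are constant. The tight morphisms are the identities, $t$, the $a_n$, and the $b_n$. We identify the morphisms $P\lto R_n$ with the members of $V_n$.

Let $\Phi_\psi$ be the weight on $\bbD_\psi$ which is constant at the terminal category, and in which only the element $*_P$ over $P$ is tight.

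\begin{lem}\label{lem:test}
The weight $\Phi_\psi$ is $w$-rigged.
\end{lem}
\begin{proof}
Every object receives a morphism from $P$, so $\Phi_\psi$ is tightly generated. There are no non-identity arrows or 2-cells. By Proposition~\ref{prop:section}, it therefore suffices to show that $f\,p{*_P}$ is independent of the choice of $f\colon P\lto d$. Only $d=R_n$ needs attention.

For $1\le i\le\psi(n)$, choose $h\colon R_{n+1}\lto R_n$ with $h(0)=i-1$ and $h(\psi(n+1))=i$. Then $ha_{n+1}=(i-1)t$ and $hb_{n+1}=it$, and so
\[ (i-1,*_P)\sim(ha_{n+1},*_Z)\sim(h,*_{R_{n+1}})\sim(hb_{n+1},*_Z)\sim(i,*_P).\qedhere \]
\end{proof}

Let $Y$ be the weight on $\bbD_\psi$ for which $Yd$ is the chaotic category on the set $\bbD_\psi(P,d)$, and whose only tight element is $1_P$. Thus $YP$ and $YZ$ have one object each, and the set of objects of $YR_n$ is $V_n$.

We shall need the elements of $QY$ over $R_n$. Every non-identity tight morphism has domain $Z$, so the nontrivial generating identifications in (Q1) are just
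\[ (it,v)\sim(i,1_P),\qquad(ha_m,v)\sim(h,0),\qquad(hb_m,v)\sim(h,\psi(m)), \]
for $i\in V_n$ and $h\colon R_m\lto R_n$ with $m\ge n$. When $m>n$ the composites $ha_m$ and $hb_m$ are constant. When $m=n$ we have $h=1$, and they are not constant. The elements therefore fall into three disjoint kinds.
\begin{itemize}
\item The \textbf{vertices} $[i]=i\,p(1_P)$ for $i\in V_n$, which are distinct. For $h\colon R_m\lto R_n$ and $e\in V_m$, we have $h\,pe=[i]$ just when $m>n$, $e\in\{0,\psi(m)\}$, and $h(e)=i$.
\item The \textbf{inner} elements $h\,pe$, where $h\colon R_m\lto R_n$ with $m>n$, and $0<e<\psi(m)$. Such an element determines both $h$ and $e$.
\item The \textbf{outer} elements $pe$ for $e\in V_n$.
\end{itemize}

\subsection{The lower bound}

\begin{prop}\label{prop:lower}
Let $\cX$ be a class of $w$-rigged weights whose saturation contains $\Phi_\psi$. Then some member of $\cX$ which is not tightly rigged has a relation $r$ with $\psi(n)\le\Gamma_r(n)$ for all $n$.
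\end{prop}
\begin{proof}
Suppose not. Let $\cS$ be the class of rigged weights $X$ on $\bbD_\psi$ with the following property: if all tight elements of $X$ lie over $P$, then there is a tight map $X\to Y$. Such a map is unique, since it must send $fx$ to $f$ whenever $x$ is tight.

The representable at $P$ has a tight map to $Y$, and the other representables have tight elements not lying over $P$. So $\cS$ contains the representables. It does not contain $\Phi_\psi$, because the distinct morphisms $0,1\colon P\lto R_0$ agree on $*_P$. By (R3), we reach a contradiction once we show that $\cS$ is closed under $\cX$-colimits.

Let $X=\Psi*S$, where $\Psi\colon\bbC\to\bbF$ lies in $\cX$ and $S\colon\bbC\op\to[\bbD_\psi,\bbF]$ takes its values in $\cS$. Then $X$ is rigged by (R4). Suppose that its tight elements all lie over $P$. If $\Psi$ has a tight element $\xi$ over $c$, then the corresponding coprojection $Sc\to X$ is tight. Hence the tight elements of $Sc$ lie over $P$, and there is a unique tight map $\lambda_\xi\colon Sc\to Y$.

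The categories of maps into $Y$ are chaotic. So the assignment $k\xi\mapsto\lambda_\xi.Sk$ is a tight cocone, inducing the required map $X\to Y$, provided only that it is well defined. We must therefore prove
\begin{equation}\label{eq:welldef}
\lambda_\xi.Sk=\lambda_{\xi'}.Sk'\qquad\text{for every relation }r=(k,\xi,k',\xi')\text{ of }\Psi.
\end{equation}
For tight $\tau$ and $\xi$, uniqueness gives $\lambda_\xi.S\tau=\lambda_{\tau\xi}$. This proves~\eqref{eq:welldef} if $\Psi$ is tightly rigged, so suppose that it is not.

A map into $Y$ is determined by its values on the elements over the $R_n$. A \emph{discrepancy} of $r$ in degree $n$ is a two-element set $\{i,i'\}\subseteq V_n$ consisting of the values of the two sides of~\eqref{eq:welldef} at some element $u$ over $R_n$. We show that there are no discrepancies.

\medskip\noindent\textbf{Step 1: a discrepancy gives a path in $QY$.}
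Let $u$, $i$, and $i'$ be as above, and take the zigzag chosen for $r$ in \S\ref{sec:growth}, with $\zeta_j$ lying over $c_j$. Put
\[ \lambda_j=\lambda_{\xi_j}.Sm_j\colon Sc_j\lto Y,\qquad u_j=Sk_j(u),\qquad y_j=Q\lambda_j(su_j), \]
where $s$ is the coalgebra structure of the rigged weight $Sc_j$. By~\eqref{eq:s},
\begin{equation}\label{eq:yj}
y_j=h\,p(\lambda_jx)\qquad\text{whenever }u_j=hx\text{ with }x\text{ tight}.
\end{equation}
The maps $\lambda_0$ and $\lambda_\ell$ are tight, so they send every tight $x$ to $1_P$. Hence $y_0=[i]$ and $y_\ell=[i']$.

Consider a step~\eqref{eq:step}, and write $u_{j'}=hx$ with $x$ tight. Then $u_j=h(S\tau(x))$, and $S\tau(x)$ is tight. By~\eqref{eq:yj} we have $y_j=h\,pe$ and $y_{j'}=h\,pe'$, where
\[ e=\lambda_{\xi_j}.S(\tau m_j)(x),\qquad e'=\lambda_{\xi_{j'}}.Sm_{j'}(x). \]
If $y_j\neq y_{j'}$, then $e\neq e'$. In that case the domain of $h$ is some $R_m$, and $\{e,e'\}$ is a discrepancy in degree $m$ of the child belonging to this step.

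Discard the steps with $y_j=y_{j'}$. What remains is a path from $[i]$ to $[i']$ with at most $\ell(r)$ steps, each joining elements $h\,pe$ and $h\,pe'$ as just described. A step with $m=n$ joins two outer elements, while a step with $m>n$ involves no outer element. Since the path starts at a vertex, every step has $m>n$.

\medskip\noindent\textbf{Step 2: discrepancies are small.}
We have $q(h\,pe)=h(e)$, and any two values of $h$ differ by at most $1$. So the value of $q$ changes by at most $1$ at each step of the path. Therefore
\begin{equation}\label{eq:small}
|i-i'|\le\ell(r)
\end{equation}
for every discrepancy $\{i,i'\}$ of every relation $r$.

\medskip\noindent\textbf{Step 3: discrepancies propagate.}
Since $[i]\neq[i']$, some portion of the path joins two distinct vertices and has only inner elements in between. An inner element determines its $h$ and $e$. So all steps in this portion use the same $h\colon R_m\lto R_n$, and the portion has the form
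\[ h\,pe_0,\ h\,pe_1,\ \dots,\ h\,pe_N\qquad\text{with }\{e_0,e_N\}=\{0,\psi(m)\}. \]
Each $\{e_{\nu-1},e_\nu\}$ is a discrepancy in degree $m$ of a child of $r$, and these children belong to different steps of the zigzag. Applying~\eqref{eq:small} to them gives
\[ \psi(m)\le\sum_{\nu=1}^N|e_\nu-e_{\nu-1}|\le L(r). \]
We have shown that if $r$ has a discrepancy in degree $n$, then there is an $m>n$ such that $\psi(m)\le L(r)$ and some child of $r$ has a discrepancy in degree $m$.

\medskip\noindent\textbf{Step 4: iteration.}
Suppose that some relation $r$ has a discrepancy. By Step~3 we obtain relations $r=r_0,r_1,\dots$, each a child of its predecessor, and degrees $n_0<n_1<\cdots$ with $\psi(n_{j+1})\le L(r_j)$. Since $\psi$ is nondecreasing,
\[ \psi(j)\le\psi(n_{j+1})\le L(r_j)\le\Gamma_r(j)\qquad\text{for all }j. \]
This is contrary to our supposition about $\cX$. So~\eqref{eq:welldef} holds, and $X\in\cS$.
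\end{proof}

The \textbf{size} of a weight $\Psi\colon\bbC\to\bbF$ is the number of 2-cells of $\bbC$ plus the number of arrows of $\Psi$, identities included. We call $\Psi$ countable if its size is countable. The \textbf{total size} of a collection of weights is the sum of their sizes.

The \textbf{dominating number} $\fd$ is the least cardinality of a dominating set of functions. It is usually defined by eventual rather than pointwise domination; this gives the same cardinal, as one sees by closing a family under finite changes. We have $\aleph_1\le\fd\le2^{\aleph_0}$, and each of $\fd=\aleph_1$ and $\fd>\aleph_1$ is consistent relative to ZFC; see~\cite{blass}.

\begin{thm}\label{thm:size}
If a class $\cX$ generates the $w$-rigged weights, then those members of $\cX$ which are not tightly rigged have total size at least $\fd$. The bound is attained by $\cX_w(\cG)$ for any dominating $\cG$ of cardinality $\fd$.
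\end{thm}
\begin{proof}
Every member of $\cX$ is $w$-rigged. Suppose that those which are not tightly rigged have total size less than $\fd$. Since $\fd$ is uncountable, they have fewer than $\fd$ relations altogether. So there is a function $\psi$ which is not bounded pointwise by any of their growth functions. After enlarging it, we may assume that $\psi$ is positive and nondecreasing. Then $\Phi_\psi$ is $w$-rigged by Lemma~\ref{lem:test}, but is not in the saturation of $\cX$ by Proposition~\ref{prop:lower}. This is a contradiction.

For the last assertion, $\cX_w(\cG)$ generates by Theorem~\ref{thm:main}. Its basic members are tightly rigged, and its other members are $\fd$ countable weights.
\end{proof}

\begin{cor}
Let $\mathfrak{m}$ be a cardinal. The $w$-rigged weights are generated by products together with some set of at most $\mathfrak{m}$ countable weights if and only if $\mathfrak{m}\ge\fd$. This fails for $\mathfrak{m}=\aleph_0$, and is independent of ZFC for $\mathfrak{m}=\aleph_1$.\qed
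\end{cor}

\subsection{Chained inserters are needed}

The test weights $\Phi_\psi$ have no non-identity arrows, so the preceding argument says nothing about the need for chained inserters. The following example shows that they cannot be omitted from $\cX_l(\cG)$.

\begin{eg}
Say that a rigged weight is \emph{tightly spanned} if each of its arrows is a composite of arrows $\theta y$ and arrows $f\alpha$ in which $\alpha$ has tight domain. Representables are tightly spanned. The property passes to coproducts, tight coequalizers, $l$-rigged coequifiers, and chained coequalizers, since the arrows of each of these are generated by the images of tight coprojections. It also passes to the $l$-rigged coinserter of a tight $a\colon R\to X$ and a loose $b\colon R\lto X$. Indeed, $R$ is tightly generated, so each inserted arrow has the form $f\gamma_r$ with $r$ tight, and the arrow $\gamma_r\colon ar\to br$ has tight domain. Thus every weight generated by the basic weights and the $\Eq_g$ is tightly spanned.

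Now let $\bbD$ be locally discrete, and freely generated by morphisms
\[ A\xrightarrow{\ k\ }B\xrightarrow{\ t\ }C\xrightarrow{\ f\ }D\qquad\text{and}\qquad A\xrightarrow{\ e\ }D, \]
with $t$, $tk$, and $ft$ as its only non-identity tight morphisms. Let $\Phi$ be freely generated by a tight element $x$ over $A$ and an arrow $\gamma\colon ftkx\to ex$. In $Q\Phi$ we have
\[ ftk\,px=f\,p(tkx)=ft\,p(kx)=p(ftkx). \]
So $x\mapsto px$ and $\gamma\mapsto\kappa_{e,x}\circ p\gamma$ define a tight section of $q$, and $\Phi$ is $l$-rigged by Proposition~\ref{prop:section}. But $\gamma$ is the only non-identity arrow of $\Phi$, and its domain is not tight. Hence $\Phi$ is not tightly spanned.
\end{eg}

\end{document}
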